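\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{\textbf{Hypersurfaces possessing many linear subspaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\footnotesize \emph{\textbf{Abstract.---} For all $N$, $d\geq 3$, $k$ and $s$, we determine the largest possible dimension of the union of the $k$-planes on a hypersurface of degree $d$ in $\mathbb{P}^N$ with an $s$-dimensional singular locus. We also determine the largest possible dimension of the variety of $k$-planes, for all $k$ above a threshold that is optimal up to a constant factor. Both maxima are attained by hypersurfaces with star points.\\ \\
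\indent \textbf{MSC.---} 14J70, 14N15, 14N20}}
\\ ${}$

\section{Introduction}

Let $X\subset\mathbb{P}^N$ be a complex hypersurface of degree $d\geq 3$ whose singular locus has dimension $s$, with $s=-1$ if $X$ is smooth. A star point of $X$ is the vertex of a conical tangent hyperplane section, so it produces a divisor on $X$ covered by lines, however large $d$ is. Cools and Coppens showed that star points are isolated on smooth hypersurfaces \cite{CC1} and that they move in linear spaces on singular ones \cite{CC2}. A $\lambda$-dimensional space of star points produces a divisor covered by $(\lambda+1)$-planes, and it forces $s\geq\lambda-1$. This is one instance of a classical question: given $N$, $d$ and $s$, how many $k$-planes can $X$ contain? One can measure the answer by the dimension of their union $U_k(X)$, or by the dimension of the Fano variety $F_k(X)$ that parametrizes them.

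Most of what is known concerns smooth $X$. There are no $k$-planes if $N\leq 2k$, and finitely many if $N=2k+1$ \cite{Sta}. At the other extreme, if $U_k(X)=X$, one can deduce $N\geq dk+1$ from Otwinowska's theorem on Chow groups \cite{Otw} and the Hodge numbers of hypersurfaces. Beheshti and Riedl proved that $F_k(X)$ has the expected dimension if $N\geq 2\binom{d+k-1}{k}+k$ \cite{BR}. For $d>N-2k+1$, Beheshti and Starr predicted that the largest families of $k$-planes are those inside linear spaces of half the dimension of $X$; see \cite{Beh,BR}. For lines, this prediction and the Debarre--de Jong conjecture were recently proved by Yu \cite{Yu}, building on \cite{BR,LT}.

In Section \ref{sec main}, we answer the question about $U_k(X)$ completely. Put $t=N+s-2k$. We prove that
$$\dim U_k(X)\leq \min\left\{N-1,\ k+t+\left\lfloor \frac{t}{d-2}\right\rfloor\right\},$$
and that equality occurs for all $N,d,k,s$ with $t\geq 0$. In Section \ref{sec extremal}, we treat two boundary cases. One of them gives a converse to the theorem of \cite{CC2}: under suitable hypotheses, a divisor covered by $(s+2)$-planes must come from a linear space of star points. In Section \ref{sec fano}, we turn to $F_k(X)$. If $N\leq\binom{d+j-1}{j}$ and $k\geq 20j$, we obtain the bound
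$$\dim F_k(X)\leq (k+1)\lfloor t/2\rfloor+\varepsilon$$
with an explicit $\varepsilon\in\{0,1,2\}$, which is sharp for $s\leq N-4$, and we describe the largest families. For fixed large $k$, the behaviour predicted by Beheshti and Starr for $N\leq d+2k-2$ therefore persists until $N$ is of order $d^{\lfloor k/20\rfloor}$. The condition $k\geq 20j$ is optimal up to the constant $20$. We do not determine the maximum of $\dim F_k(X)$ for smaller $k$.

\section{Main theorem} \label{sec main}

Throughout, $V=\mathbb{C}^{N+1}$ and $X\subset\mathbb{P}^N=\mathbb{P}(V)$ is a reduced hypersurface of degree $d\geq 3$ with equation $f=0$. We write
$$s=\dim\Sing(X),\qquad t=N+s-2k,\qquad e=d-1,$$
where the empty set has dimension $-1$. Thus $-1\leq s\leq N-2$.

\begin{definition}
We denote by $F_k(X)$ the set of $k$-planes contained in $X$, and by $U_k(X)$ their union. A {\it family of $k$-planes} on $X$ is an irreducible closed subset of $F_k(X)$. Following \cite{CC1}, a {\it star point} is a smooth point $P$ of $X$ that is a vertex of the section of $X$ by its tangent hyperplane at $P$.
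\end{definition}

\begin{example} \label{ex fermat}
The Fermat hypersurface $X_1^d+\ldots+X_n^d=0$ in $\mathbb{P}^{n-1}$ is covered by $m$-planes if $n\geq dm+2$. To see this, assume $m\geq 1$ and let $P=(p_1:\ldots:p_n)$ be a general point on it, so that no proper non-empty subsum of $\sum p_i^d$ vanishes. The $dm$ homogeneous equations
$$\sum_{i=1}^n p_i^d z_i^a=0\qquad (1\leq a\leq dm)$$
have a non-zero solution with $z_n=0$, and the equation with $a=0$ holds as well. The $z_i$ take at least two values. If they took at most $dm+1$ values, Vandermonde's determinant would give a vanishing subsum. Hence the vectors $(p_1\varphi(z_1),\ldots,p_n\varphi(z_n))$, with $\varphi$ a polynomial of degree at most $m$, form a space of dimension $m+1$. The corresponding $m$-plane passes through $P$, and it lies on the hypersurface because $\deg\varphi^d\leq dm$.
\end{example}

\begin{example} \label{ex cone}
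Put $n=N-s$ and let $X\subset\mathbb{P}^N$ have equation $X_1^d+\ldots+X_n^d=0$. Its singular locus has dimension $s$. Fix $\zeta$ with $\zeta^d=-1$. For $0\leq u\leq n/2$, the equations $X_{2i}=\zeta X_{2i-1}$ $(1\leq i\leq u)$ cut out on $X$ a cone over the Fermat hypersurface in $n-2u$ variables, with a vertex $L_u$ of dimension $s+u$. The smooth points of $X$ on $L_1$ are star points.

Assume $t\geq 0$. If $k\leq s+1$, then $U_k(X)=X$. Otherwise take
$$m=\min\{k-s-1,\ \lfloor t/(d-2)\rfloor\},\qquad u=k-s-1-m.$$
Then $n-2u=t+2m+2\geq dm+2$. By Example \ref{ex fermat}, the cone with vertex $L_u$ is covered by $k$-planes. Its dimension is $k+t+m$, and it equals $X$ if $m=k-s-1$.
\end{example}

\begin{remark}
For $u\geq 1$, this construction uses only one conical hyperplane section of $X$. So it also works for the hypersurfaces $X_1h+X_3^d+\ldots+X_n^d=0$, with $h$ general of degree $d-1$. These are hypersurfaces with an $(s+1)$-dimensional linear space of star points, as in \cite[Example 2.7]{CC2}.
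\end{remark}

No hypersurface does better than these examples.

\begin{theorem} \label{thm main}
Let $B$ be a family of $k$-planes on $X$ with union $Y$. If a general member of $B$ meets $\Sing(X)$ in dimension $\sigma$, then
\begin{equation} \label{eq main}
(d-2)(\dim Y-k)\leq (d-1)(N+\sigma-2k).
\end{equation}
In particular, $F_k(X)$ is empty if $t<0$, and for $t\geq 0$ we have
$$\dim U_k(X)\leq \min\left\{N-1,\ k+t+\left\lfloor \frac{t}{d-2}\right\rfloor\right\}.$$
For all $N,d,k,s$ with $t\geq 0$, there is a hypersurface attaining this bound.
\end{theorem}

\begin{corollary}
Let $0\leq c\leq k$. There is a smooth hypersurface of degree $d$ in $\mathbb{P}^N$ on which the $k$-planes cover a subvariety of codimension at most $c$ if and only if $N\geq d(k-c)+2c+1$.
\end{corollary}

As in \cite{LT,Yu}, the starting point is that the gradient of $f$ annihilates the tangent spaces of $Y$. On a $k$-plane, this gives linear relations between the partial derivatives of $f$, and the next proposition bounds their rank. Its proof extends the Hilbert--Burch comparison between an ideal and the minors of its relations; compare \cite{EFHM}.

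\begin{proposition} \label{prop relations}
Let $\Sigma\subset V$ be an irreducible closed cone, and let $g_1,\ldots,g_q$ be forms of degree $e$ whose common zeros in $\Sigma$ have codimension $h$. Let $L$ be a matrix of linear forms with $q$ columns such that $L\cdot(g_1,\ldots,g_q)^T=0$ on $\Sigma$. If $L$ has rank $b$ at a general point of $\Sigma$, then
$$(e-1)\,b\leq e\,(q-h).$$
\end{proposition}

\begin{proof}
We have $b\leq q$, and $b\leq q-1$ if $h\geq 1$. So we may assume $h\geq 2$. Intersect $\Sigma$ with a general linear subspace of codimension $\dim\Sigma-h$, projectivize one component and resolve its singularities. We obtain a smooth projective variety $M$ of dimension $h-1$ on which $\mathcal{O}(1)$ is nef and big, the $g_i$ have no common zero, and $L$ has generic rank $b$. The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz} gives
\begin{equation} \label{eq vanishing}
H^i(M,\mathcal{O}(-a))=0\qquad\text{for } a>0 \text{ and } i\leq h-2.
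\end{equation}

Let $\mathcal{K}$ be the kernel of the surjection $g:\mathcal{O}^q\to\mathcal{O}(e)$. It is a vector bundle of rank $q-1$ with determinant $\mathcal{O}(-e)$, and $\mathcal{K}(e)$ is generated by the Koszul relations between the $g_i$. Choosing $b$ rows of $L$ and $q-1-b$ Koszul relations, we get a generically bijective map
$$\psi:\mathcal{E}=\mathcal{O}(-1)^{b}\oplus\mathcal{O}(-e)^{q-1-b}\longrightarrow\mathcal{K}.$$
Its determinant is a non-zero section of $\mathcal{O}(D)$, with $D=b+(q-b-2)e$. Put $r=h-2$. The inequality to be proved is equivalent to $D\geq re$.

Let $H\to M$ be the total space of the bundle $\mathcal{H}om(\mathcal{E},\mathcal{K})$. We use the same names for bundles on $M$ and their pull-backs to $H$. Let $\Psi:\mathcal{E}\to\mathcal{K}\subset\mathcal{O}^q$ be the universal map on $H$, and put $\Delta=\det\Psi$. The part of degree $r$ of the Koszul complex of $\Psi$, twisted by $\mathcal{O}(D-re)$, is a complex $K_\bullet$ with terms
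$$K_i={\textstyle\bigwedge^i}\mathcal{E}\otimes\Sym^{r-i}(\mathcal{O}^q)\otimes\mathcal{O}(D-re)\qquad (0\leq i\leq r).$$
Locally, the image of $\Psi$ is generated by the $q-1$ elements $\sum_j y_{ij}T_j$ of $\Sym(\mathcal{O}^q)$, where $T_1,\ldots,T_{q-1}$ is a basis of $\mathcal{K}$ and the $y_{ij}$ are fibre coordinates on $H$. Their zero locus has codimension $q-1$, both where all $T_j$ vanish and where some $T_j$ does not. So they form a regular sequence, and $K_\bullet$ is a resolution of $\mathcal{C}=\operatorname{coker}(K_1\to K_0)$. The map $\Sym^r(g):K_0\to\mathcal{O}(D)$ factors through $\mathcal{C}$.

Locally on $H$, choose a section $\theta$ of $\mathcal{O}^q(-e)$ with $g(\theta)=1$. If $\theta'$ is another choice, then $\theta-\theta'$ lies in $\mathcal{K}(-e)$, so $\Delta\cdot(\theta-\theta')$ lies in the image of $\Psi$ by Cramer's rule. Hence $\Delta\theta^r$ and $\Delta\theta'^r$ agree in $\mathcal{C}$. These local sections glue to an element of $H^0(H,\mathcal{C})=\mathbb{H}^0(H,K_\bullet)$, whose image in $H^0(H,\mathcal{O}(D))$ is $\Delta$.

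Now regard $\psi$ as a section $M\to H$ and restrict this hypercohomology class to it. We get an element of $\mathbb{H}^0(M,\psi^*K_\bullet)$ that maps to $\det\psi\neq 0$. Therefore $H^i(M,\psi^*K_i)\neq 0$ for some $0\leq i\leq r$. If $D<re$, every $\psi^*K_i$ is a sum of line bundles $\mathcal{O}(-a)$ with $a>0$, which contradicts \eqref{eq vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\mathbb{P}(W)$ be a general member of $B$ and put $q=N-k$. Choose coordinates in which $W$ is given by $y_1=\ldots=y_q=0$, and let $g_i$ be the restriction of $\partial f/\partial y_i$ to $W$. The other partial derivatives of $f$ vanish on $W$. So the common zeros of the $g_i$ have codimension $h=k-\sigma$ in $W$.

A tangent vector to $B$ is a linear map $\xi=(\xi_1,\ldots,\xi_q):W\to V/W$. Since $f$ vanishes on all members of $B$, we have $\sum\xi_ig_i=0$. The map from the universal family over $B$ to $Y$ is generically smooth. Hence, for general $w\in W$, the vectors $\xi(w)$ span a space of dimension $b=\dim Y-k$. Proposition \ref{prop relations} with $\Sigma=W$ now gives \eqref{eq main}. The next two statements follow from $\sigma\leq s$ and $\dim Y\geq k$, and the last one from Example \ref{ex cone}.
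\end{proof}

\section{Extremal cases} \label{sec extremal}

We first consider the case where $Y$ is a divisor. By \cite[Theorem 2.5]{CC2}, an $(s+1)$-dimensional set of star points gives a divisor covered by $(s+2)$-planes. Here is a converse.

\begin{proposition}
Assume that $1\leq s\leq N-5$, that $d\geq N-s-2$ and that $\Sing(X)$ contains no $s$-plane. Let $Y\subset X$ be an irreducible divisor covered by $(s+2)$-planes. Then $Y$ is a hyperplane section of $X$ and a cone with vertex an $(s+1)$-plane $\Lambda$, and a general point of $\Lambda$ is a star point of $X$.
\end{proposition}

\begin{proof}
Let $B$ be a family of $(s+2)$-planes with union $Y$. If $\sigma\leq s-1$, then \eqref{eq main} gives $d\leq N-s-3$. So $\sigma=s$, and all members of $B$ contain a fixed $s$-dimensional component of $\Sing(X)$. Let $\Lambda$ be the span of this component. It has dimension $s+1$, because the component is not linear and $B$ has more than one member. Thus $Y$ is a cone with vertex $\Lambda$.

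A general point $P\in\Lambda$ is smooth on $X$, and $\Pi=T_P(X)$ contains $Y$. On the singular locus of the scheme $\Pi\cap X$, the single derivative of $f$ transverse to $\Pi$ cuts out singular points of $X$. So this locus has dimension at most $s+1\leq N-4$. Hence $\Pi\cap X$ is reduced and irreducible, and it equals $Y$.
\end{proof}

The second case is that of the largest possible $k$, namely $t\in\{0,1\}$. We need some notation, which is also used in Section \ref{sec fano}.

Let $B$ be a family of $k$-planes on $X$ with union $Y$. For $0\leq i\leq k$, let $Z_i\subset V^{i+1}$ be the set of tuples of vectors lying in a common member of $B$. It is closed, irreducible and stable under $\mathrm{GL}_{i+1}$. Fix a general point $(w_0,\ldots,w_k)$ of $Z_k$ and let $W$ be its span. By generic smoothness, $w_i$ is a smooth point of the fibre
$$\{w\in V : (w_0,\ldots,w_{i-1},w)\in Z_i\}.$$
Let $C_i$ be the component of this fibre through $w_i$, and put $u_i=\dim C_i$. Then $C_0$ is the affine cone over $Y$. Since $\dim Z_k=\dim B+(k+1)^2$, we have
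\begin{equation} \label{eq dimB}
\dim B=\sum_{i=0}^k (u_i-k-1).
\end{equation}

\begin{lemma} \label{lem cones}
We have $C_0\supset C_1\supset\ldots\supset C_k\supset W$. If $u_i=u_{i+1}$, then $C_i$ is a linear subspace of $V$.
\end{lemma}

\begin{proof}
The space $W$ lies in the $i$-th fibre and contains $w_i$, so $W\subset C_i$. The irreducible set $C_{i+1}$ also lies in that fibre and contains $w_i\in W$, so $C_{i+1}\subset C_i$. Scalings and translations by multiples of $w_i$ form a connected group preserving the $(i+1)$-th fibre, hence preserving $C_{i+1}$. If $C_i=C_{i+1}$, this cone is smooth at $w_i$ and therefore at the origin. So it is linear.
\end{proof}

From now on, we put
$$\varepsilon=\begin{cases} 0 & \text{if $N+s$ is even,}\\ 1 & \text{if $N+s$ is odd and $d\geq 4$,}\\ 2 & \text{if $N+s$ is odd and $d=3$.}\end{cases}$$
For smooth $X$, the case $t=0$ of the next statement is the theorem of \cite{Sta}.

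\begin{proposition} \label{prop maximal}
If $t\in\{0,1\}$, then $\dim F_k(X)\leq\varepsilon$.
\end{proposition}

\begin{proof}
Let $B$ be a component of $F_k(X)$ and put $a_i=u_i-k-1$. Since $X$ contains no $(k+1)$-plane, Lemma \ref{lem cones} shows that the $a_i$ decrease strictly until they reach zero. Theorem \ref{thm main} gives $a_0\leq\varepsilon$. By \eqref{eq dimB}, it remains to exclude the case $d=3$, $t=1$, $a_0=2$, $a_1=1$, in which $\dim B=3$.

In the notation of the proof of Theorem \ref{thm main}, we then have a three-dimensional space of linear relations between the quadrics $g_1,\ldots,g_q$, of rank $2$ at a general point. In particular $q\geq 3$. As $\dim Z_1=\dim B+2(k+1)$, a general pair $(w_0,w_1)\in Z_1$ lies in finitely many members of $B$. By generic smoothness, no non-zero relation in our space vanishes at both $w_0$ and $w_1$. So these properties survive restriction to a general subspace $W'\subset W$ of dimension $q-1$.

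Since $h\geq k-s=q-1$, we may assume that $g_1,\ldots,g_{q-1}$ is a regular sequence on $W'$. The quotient $R=\mathbb{C}[W']/(g_1,\ldots,g_{q-1})$ is Gorenstein with socle in degree $q-1$. A linear relation is determined by its coefficient of $g_q$. If $g_q$ were zero in $R$, the relations would have rank at most $1$. So $g_q\neq 0$ in $R$, and it is annihilated by three independent linear forms. The quotient of $R$ by these forms is an Artinian ring defined by quadrics in $q-4$ variables, so it vanishes in degree $q-3$. Hence $g_qR_{q-3}=0$, which contradicts Gorenstein duality.
\end{proof}

\section{Hypersurfaces with a large family of $k$-planes} \label{sec fano}

A linear subspace of $X$ has dimension at most $\lfloor (N+s)/2\rfloor$, and the $k$-planes in a subspace of that dimension form a family of dimension $(k+1)\lfloor t/2\rfloor$. In this section we show that, unless $k$ is small, there is no other way to obtain a family this large.

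\begin{theorem} \label{thm fano}
Let $j\geq 1$ satisfy $N\leq\binom{d+j-1}{j}$, and assume $k\geq 20j$ and $t\geq 0$. If $B$ is a family of $k$-planes on $X$ with $\dim B\geq (k+1)\lfloor t/2\rfloor$, then every member of $B$ lies in a linear subspace of $X$ of dimension $\lfloor (N+s)/2\rfloor$. Consequently,
$$\dim F_k(X)\leq (k+1)\lfloor t/2\rfloor+\varepsilon.$$
If $s\leq N-4$, equality holds for the hypersurface of Example \ref{ex cone}.
\end{theorem}

We keep the notation of Section \ref{sec extremal} for an arbitrary family $B$, and put $l=2j$. We will see that $u_j$ is at most $(N+s+2)/2$. The main point is to show that the earlier $u_i$ cannot be much larger than this value unless the later ones are much smaller. If $C_j$ is linear, this follows from Theorem \ref{thm main}. In general, we will construct a moving linear space that is tangent to $X$ along a large subvariety, and apply Proposition \ref{prop relations} there.

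For $a\in V$, let $\partial_af$ be the derivative of $f$ in the direction $a$. Each tuple $(w_0,\ldots,w_i)$ defines a linear map
$$\phi_{w_0,\ldots,w_i}:V\longrightarrow\mathbb{C}[x_0,\ldots,x_i]_e,\qquad a\longmapsto(\partial_af)(x_0w_0+\ldots+x_iw_i).$$
For our general point of $Z_k$, let $I_i$ be the image and $A_i$ the kernel of this map, and put $\alpha_i=\dim A_i$. Then
\begin{equation} \label{eq basic}
A_{i+1}\subset A_i,\qquad C_{i+1}\subset A_i,\qquad u_i\leq\alpha_i.
\end{equation}
The first inclusion is clear. The second holds because $f$ vanishes on $\langle w_0,\ldots,w_i,w\rangle$ for $w\in C_{i+1}$. Finally, differentiating the identity $f(x_0w_0+\ldots+x_iw_i)=0$ with respect to $w_i\in C_i$ shows that $T_{w_i}C_i\subset A_i$.

\begin{lemma} \label{lem gin}
We have $x_j^e\notin I_j$. Moreover, there is an integer $0\leq\iota\leq j$ such that $I_{l+1}$ contains no non-zero linear combination of the monomials $x_ix_{l+1}^{e-1}$ with $\iota\leq i\leq l+1$, and
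$$\alpha_j-\alpha_{l+1}\geq\iota\binom{d+j-2}{j}.$$
\end{lemma}

\begin{proof}
Let $G$ be the set of initial monomials of elements of $I_{l+1}$ for the reverse lexicographic order with $x_0>\ldots>x_{l+1}$. Since $Z_{l+1}$ is stable under $\mathrm{GL}_{l+2}$, our coordinates are generic. So $G$ is strongly stable \cite[\S 15.9]{Eis}: replacing a variable in a monomial of $G$ by one of smaller index gives a monomial of $G$. The space $I_j$ is obtained from $I_{l+1}$ by setting $x_{j+1}=\ldots=x_{l+1}=0$. For the chosen order, its initial monomials are those of $G$ that involve only $x_0,\ldots,x_j$.

We have $|G|=N+1-\alpha_{l+1}\leq N-k<\binom{d+j-1}{j}$, so $G$ does not contain all monomials of degree $e$ in $x_0,\ldots,x_j$. Hence $x_j^e\notin G$, and so $x_j^e\notin I_j$. By strong stability, there is an $\iota\leq j$ such that $x_ix_{l+1}^{e-1}\in G$ exactly for $i<\iota$. This gives the statement about linear combinations. Finally, $G$ contains the product of each $x_i$ with $i<\iota$ and each monomial of degree $e-1$ in $x_{j+1},\ldots,x_{l+1}$. There are $\iota\binom{d+j-2}{j}$ such products, and none of them is an initial monomial of $I_j$.
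\end{proof}

The next lemma adapts an idea of Beheshti and Riedl \cite[Lemma 2.1]{BR}.

\begin{lemma} \label{lem fibre}
Let $i\geq 1$, let $A$ be either $V$ or $A_{i-1}$, and put $\nu=\dim A-\alpha_i$. For $w\in C_i$, write $J(w)=\phi_{w_0,\ldots,w_{i-1},w}(A)$. Let $E\subset\mathbb{C}[x_0,\ldots,x_i]_e$ be a subspace with $E\cap I_i=0$. Then any $n$ linear functionals on $E$ extend to functionals $\lambda_1,\ldots,\lambda_n$ on $\mathbb{C}[x_0,\ldots,x_i]_e$ such that
$$\Gamma=\{w\in C_i : \lambda_1,\ldots,\lambda_n\text{ vanish on }J(w)\}$$
is non-empty of dimension at least $u_i-n\nu$.
\end{lemma}

\begin{proof}
We may enlarge $E$ to a complement of $J(w_i)$ and extend the functionals to it. As $w_i$ is general, $J(w)$ has dimension $\nu$ and is complementary to $E$ for all $w$ in a dense open subset of $C_i$. For such $w$, each functional has a unique extension vanishing on $J(w)$. The extensions of one functional form an affine space of dimension $\nu$. So we get a morphism from this open subset to $\mathbb{A}^{n\nu}$, and any non-empty fibre will do.
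\end{proof}

We use this lemma through the cone $\Gamma_\infty\subset C_i$ over the points at infinity of $\Gamma$, which has the same dimension as $\Gamma$. If a polynomial of degree at most $a$ vanishes on $\Gamma$, then its homogeneous part of degree $a$ vanishes on $\Gamma_\infty$.

As a first application, take $i=j$, $A=V$, $E=\mathbb{C}x_j^e$ and one functional $\lambda$ with $\lambda(x_j^e)=1$. The polynomial $w\mapsto\lambda(\phi_{w_0,\ldots,w_{j-1},w}(a))$ has $\partial_af(w)$ as its part of degree $e$. So $\Gamma_\infty$ lies in the cone over $\Sing(X)$, and $u_j-(N+1-\alpha_j)\leq s+1$. Together with \eqref{eq basic}, this gives a form of the bound in \cite{BR}:
\begin{equation} \label{eq half}
2u_j\leq u_j+\alpha_j\leq N+s+2.
\end{equation}

The second application uses two functionals. It also uses the generalized principal ideal theorem of Eisenbud and Evans \cite{EE}: if $(R,\mathfrak{m})$ is a Noetherian local domain containing a field, $Q$ is a finitely generated $R$-module of rank $\rho$ and $z\in\mathfrak{m}Q$, then the ideal $\{\varphi(z):\varphi\in\Hom(Q,R)\}$ has height at most $\rho$.

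\begin{lemma} \label{lem key}
We have $u_\iota\leq\alpha_l+3\,(N+s+2+\alpha_l-2\alpha_{l+1}-u_{l+1})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem fibre} with $i=l+1$ and $A=A_l$, so that $\nu=\alpha_l-\alpha_{l+1}$. Let $E$ be spanned by the monomials $x_ix_{l+1}^{e-1}$ with $\iota\leq i\leq l+1$. As functionals on $E$, take the coefficient of $x_{l+1}^e$ and the coefficient of $x_\iota x_{l+1}^{e-1}$. For $a\in A_l$, the equation of $\Gamma$ given by $\lambda_1$ has $\partial_af(w)$ as its part of degree $e$. Since $\lambda_2(x_{l+1}^e)=0$, the equation given by $\lambda_2$ has degree at most $e-1$. Its part of that degree is $\partial_p\partial_af(w)$, where
\begin{equation} \label{eq p}
p=w_\iota+c_0w_0+\ldots+c_{\iota-1}w_{\iota-1}
\end{equation}
and $c_i=\lambda_2(x_ix_{l+1}^{e-1})$. As $\Gamma_\infty\subset C_{l+1}\subset A_l$, the cone
\begin{equation} \label{eq Sigma}
\{w\in A_l : \partial_af(w)=\partial_a\partial_pf(w)=0\text{ for all }a\in A_l\}
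\end{equation}
has dimension at least $u_{l+1}-2\nu$.

We now let this cone move. Over a dense open subset $Z_l^\circ\subset Z_l$, the spaces $A_l$ form a vector bundle. Formulas \eqref{eq p} and \eqref{eq Sigma} define a family of cones over $Z_l^\circ\times\mathbb{C}^\iota$. We have shown that the locus where the cone has dimension at least $u_{l+1}-2\nu$ dominates $Z_l$. Choose a component $Z'$ of this locus dominating $Z_l$, and a component $\mathcal{Z}$ of the family over $Z'$ that dominates $Z'$ with fibres of at least that dimension. Fix a general point of $Z'$, write $A$ for the corresponding space $A_l$, and let $\Sigma\subset A$ be a component of the fibre of $\mathcal{Z}$. It is an irreducible cone.

Put $q=\dim V/A=N+1-\alpha_l$ and choose a basis of $V/A$. For $w\in\Sigma$, the differentials of $f$ and of $\partial_pf$ at $w$ vanish on $A$. So they are given by column vectors $g$ and $g'$, each with $q$ entries, which are forms of degrees $e$ and $e-1$ respectively. The zeros of $g$ on $\Sigma$ lie in the cone over $\Sing(X)$. Their codimension $h$ is therefore at least $u_{l+1}-2\nu-s-1$, that is,
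\begin{equation} \label{eq qh}
q-h\leq N+s+2+\alpha_l-2\alpha_{l+1}-u_{l+1}.
\end{equation}

Consider a tangent vector to $Z'$ with $\dot w_0=\ldots=\dot w_{\iota-1}=0$, where dots denote derivatives. The induced motion of $A$ is a linear map $\xi:A\to V/A$. Since $w_0,\ldots,w_l\in A$, we have $\xi(p)\equiv\dot p\equiv\dot w_\iota$ modulo $A$. By generic smoothness, the tangent vector lifts to $\mathcal{Z}$ at a general point $w\in\Sigma$, and then $\dot w\equiv\xi(w)$ modulo $A$. The functions $f(w)$ and $\partial_pf(w)$ vanish identically on $\mathcal{Z}$, by \eqref{eq Sigma} with $a=w$ and $a=p$. Differentiating them, we find on $\Sigma$
$$\xi(w)\cdot g(w)=0,\qquad \xi(p)\cdot g(w)+\xi(w)\cdot g'(w)=0.$$
Because $Z'$ dominates $Z_\iota$, the vectors $\dot w_\iota$ that occur fill a space of dimension $u_\iota$. So we can choose $b\geq u_\iota-\alpha_l$ such maps $\xi$ for which the vectors $\xi(p)$ are independent. They are the rows of a $b\times q$ matrix $L$ of linear forms. The constant matrix $L(p)$ has rank $b$, and on $\Sigma$ we have
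\begin{equation} \label{eq two}
L\,g=0,\qquad L(p)\,g=-L\,g'.
\end{equation}

Let $\rho$ be the rank of $L$ at a general point of $\Sigma$. Since $e\geq 2$, the first identity and Proposition \ref{prop relations} give $\rho\leq 2(q-h)$. Let $(R,\mathfrak{m})$ be the local ring of $\Sigma$ at the origin, and let $Q\subset R^b$ be the module generated by the columns of $L$. It has rank $\rho$, and $Lg'\in\mathfrak{m}Q$ because $e-1\geq 1$. By the theorem of Eisenbud and Evans, the entries of $Lg'$ generate an ideal of height at most $\rho$. By \eqref{eq two}, these are, up to sign, the entries of $L(p)g$. Adding $q-b$ suitable entries of $g$ to them, we generate the ideal of all entries of $g$, which has height $h$. Hence $h\leq\rho+q-b$, and
$$u_\iota-\alpha_l\leq b\leq\rho+q-h\leq 3(q-h).$$
The lemma follows from \eqref{eq qh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fano}]
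Put $\mu=\lfloor(N+s)/2\rfloor+1$, so that $N+s+2\leq 2\mu+1$. By \eqref{eq dimB}, the hypothesis on $\dim B$ says that
\begin{equation} \label{eq sum}
\sum_{i=0}^k(u_i-\mu)\geq 0.
\end{equation}
By \eqref{eq half}, we have $u_i\leq\mu$ for $i\geq j$. Write $u_{l+1}=\mu-m$. If $m=0$, then $u_j=u_{j+1}=\mu$. By Lemma \ref{lem cones}, $\mathbb{P}(C_j)$ is then a $(\mu-1)$-plane in $X$ containing the general member $\mathbb{P}(W)$ of $B$. Lying in such a plane is a closed condition, so the first statement holds. We now assume $m\geq 1$ and contradict \eqref{eq sum}.

Suppose first that $u_j=\mu-m$. Then $C_j$ is again linear and contains $w_0$, so $Y\subset U_{\mu-m-1}(X)$. Since $N+s-2(\mu-m-1)\leq 2m+1$, Theorem \ref{thm main} gives
$$u_0\leq\mu-m+2(2m+1)\leq\mu+5m.$$
The sum in \eqref{eq sum} is therefore at most $5mj-(k+1-j)m<0$.

Suppose next that $u_j>\mu-m$. From \eqref{eq basic} and \eqref{eq half} we get
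$$\mu-m\leq\alpha_{l+1}\leq\alpha_l\leq\alpha_j\leq\mu+m.$$
So Lemma \ref{lem key} gives $u_\iota\leq\mu+13m+3\leq\mu+16m$, and Lemma \ref{lem gin} gives
$$2m\geq\iota\binom{d+j-2}{j}=\iota\,\frac{d-1}{d+j-1}\binom{d+j-1}{j}\geq\frac{2\iota N}{j+2}.$$
Since $u_i\leq N$ and $\mu\geq N/2$, the terms of \eqref{eq sum} with $i<\iota$ add up to at most $\iota N/2\leq m(j+2)/2\leq\frac32mj$. The terms with $\iota\leq i<j$ add up to at most $16mj$. Those with $j\leq i\leq 2j$ are not positive, and each of the remaining $k-2j$ terms is at most $-m$. The sum is thus at most $(\frac{39}{2}j-k)m<0$. This proves the first statement.

The bound on $\dim F_k(X)$ now follows from Proposition \ref{prop maximal}, applied to the $(\mu-1)$-planes of $X$.

Finally, consider Example \ref{ex cone} with $n=N-s\geq 4$. If $n$ is even, $L_{n/2}$ is a $(\mu-1)$-plane in $X$. If $n$ is odd and $d\geq 4$, we join $L_{(n-3)/2}$ to the points of the Fermat curve. If $n$ is odd and $d=3$, we join $L_{(n-5)/2}$ to the lines on the Fermat cubic threefold, which form a surface. In each case we obtain an $\varepsilon$-dimensional family of $(\mu-1)$-planes, and a general $k$-plane in one of them lies in no other. So equality holds.
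\end{proof}

\begin{remark}
Only the constant in the condition $k\geq 20j$ can be improved. Let $j$ be the smallest integer with $N\leq\binom{d+j-1}{j}$, and let $1\leq k\leq j-2$. Then
$$\binom{d+k}{k}=\frac{k+1}{d}\binom{d+k}{k+1}<\frac{(k+1)N}{3}.$$
The expected dimension $(k+1)(N-k)-\binom{d+k}{k}$ is therefore positive, and it is a lower bound for $\dim F_k(X)$ \cite{DM}. It exceeds $(k+1)(2N/3-k)$, so the bound of Theorem \ref{thm fano} fails for every smooth $X$.
\end{remark}

\end{document}
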